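\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.\,}}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{Optimal packings of Hamilton $\ell$-cycles in dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edge-disjoint Hamilton $\ell$-cycles are forced in a $k$-uniform hypergraph on $n$ vertices by minimum codegree $\alpha n$? We answer this asymptotically for all $k\ge3$, $0\le\ell<k$ and $\alpha>1/2$. With $K=\lceil \frac{k}{k-\ell}\rceil(k-\ell)$, the answer is
$$\left(\min_{0\le b<1/K}\frac{(1-b)^{k-1}(\alpha-b)}{1-Kb}+o(1)\right)\frac{k-\ell}{n}\binom nk .$$
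This includes tight cycles and perfect matchings, and it also determines the largest regular spanning subhypergraph that the codegree forces. It is the hypergraph analogue of a theorem of Christofides, K\"uhn and Osthus, and gives a sharp answer to a packing problem of Ferber, Krivelevich and Sudakov. When $k-\ell$ does not divide $k$ we obtain packings down to the Hamiltonicity threshold $1/K$, and show that the formula remains valid there in many cases, including $k=3$. The main ingredient is a sharp inequality between the expected positive parts of sums of $k-1$ and of $k$ independent copies of a random variable.
\end{abstract}

\section{Introduction}

By Dirac's theorem \cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Nash-Williams \cite{NW} discovered that it forces linearly many edge-disjoint ones. This leads to two basic questions.
\begin{enumerate}[$(1)$]
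\item How many edge-disjoint Hamilton cycles does a given minimum degree guarantee?
\item How dense a regular spanning subgraph does it guarantee?
\end{enumerate}
For graphs both are settled. Christofides, K\"uhn and Osthus \cite{CKO} proved that for minimum degree $\alpha n$ with $\alpha>1/2$, the answer to the first is $(f(\alpha)+o(1))n/2$, where
$$f(\alpha)=\frac{\alpha+\sqrt{2\alpha-1}}2 .$$
The answer to the second is twice as large. Exact results were later obtained in \cite{KLO} and \cite{CKLOT}.

Our aim is to answer these questions for hypergraphs. Throughout, $k\ge3$ and $0\le \ell<k$ are fixed, and
$$s=k-\ell,\qquad K=\lceil k/s\rceil s,\qquad K'=\lfloor k/s\rfloor s .$$
Let $\cH$ be a $k$-uniform hypergraph on $n$ vertices, where $s\mid n$. A \emph{Hamilton $\ell$-cycle} of $\cH$ consists of $n/s$ edges which, in some cyclic ordering of all the vertices, are intervals starting at every $s$th vertex. For $\ell=k-1$ this is a \emph{tight} cycle, and for $\ell=0$ it is a perfect matching. The \emph{minimum codegree} $\delta_{k-1}(\cH)$ is the least number of edges containing a set of $k-1$ vertices. The codegree needed for one Hamilton $\ell$-cycle is $(\alpha_0+o(1))n$, where
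$$\alpha_0=1/2\ \text{ if } s\mid k,\qquad \alpha_0=1/K\ \text{ if } s\nmid k .$$
The two cases are due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} and to K\"uhn, Mycroft and Osthus \cite{KMO}, respectively. We measure packings against the trivial upper bound
$$N=\frac sn\binom nk .$$

Questions (1) and (2) were first studied for hypergraphs by Ferber, Krivelevich and Sudakov \cite{FKS}. For $\ell<k/2$ and $\delta_{k-1}(\cH)\ge\alpha n$ with $\alpha>1/2$, they found $(f(\alpha)-o(1))|E(\cH)|s/n$ edge-disjoint Hamilton $\ell$-cycles by a reduction to bipartite graphs. They asked for the best possible bound, for an extension to all $\ell$, and for an extension to all $\alpha>\alpha_0$. (For their question on counting cycles, see \cite{FHM,JX}.) Joos, K\"uhn and Sch\"ulke \cite{JKS} then proved that, for $\alpha>1/2$, the largest packing of tight Hamilton cycles has asymptotically as many edges as the largest regular spanning subhypergraph. Very recently Cheng, Glock and Lane \cite{CGL} showed that a regular hypergraph with this codegree decomposes into perfect matchings when $k\mid n$. These theorems tie Question (1) to Question (2), but they do not determine the answer to either one.

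We now state our results. For $1/K<\alpha<1$ define
$$F(\alpha)=\min_{0\le b<1/K}\frac{(1-b)^{k-1}(\alpha-b)}{1-Kb}.$$

\begin{theorem}\label{main1}
Let $k\ge 3$, $0\le\ell<k$ and $1/2<\alpha<1$. Suppose that
\begin{enumerate}[$(i)$]
\item $\cH$ is a $k$-uniform hypergraph on $n$ vertices, where $s\mid n$, and
\item $\delta_{k-1}(\cH)\ge\alpha n$.
\end{enumerate}
Then $\cH$ has $(F(\alpha)-o(1))N$ edge-disjoint Hamilton $\ell$-cycles. The constant $F(\alpha)$ is best possible.
\end{theorem}

The answer takes two different forms. If $s\nmid k$, then $F(\alpha)=\alpha$ for all $\alpha\ge1/2$. So no hypergraph is asymptotically worse than a random one with the same codegree, in contrast with graphs. If $s\mid k$, then $F(\alpha)<\alpha$, and the minimum is attained at the smaller root of
$$k(k-1)b^2-k\big(1+(k-2)\alpha\big)b+1-\alpha=0 .$$
Putting $k=K=2$ recovers $f$. As $\alpha\to1/2$, the value tends to $0.459$ for $k=3$ and to $0.480$ for $k=4$ (to three places), against $1/4$ for graphs. We always have $F(\alpha)>f(\alpha)$, so Theorem \ref{main1} improves the bound of \cite{FKS} for every $\cH$.

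A tight Hamilton cycle is $k$-regular. Hence, with $K=k$, codegree $\alpha n$ for $\alpha>1/2$ forces a regular spanning subhypergraph of degree at least $(F(\alpha)-o(1))\binom{n-1}{k-1}$. By Proposition \ref{construction} below this is optimal, which answers Question (2).

When $s\mid k$, Theorem \ref{main1} covers every $\alpha>\alpha_0$. Our second theorem treats the smaller codegrees that are relevant when $s\nmid k$.

\begin{theorem}\label{main2}
Let $s\nmid k$ and $1/K<\alpha<1$, and let $\cH$ satisfy $(i)$ and $(ii)$ of Theorem \ref{main1}. Then $\cH$ has $(F(\alpha)-o(1))N$ edge-disjoint Hamilton $\ell$-cycles, which is best possible, provided that
\begin{enumerate}[$(a)$]
\item $(K-1)(K'-1)\le(k-1)^2$, or
\item $\alpha\ge 1/(K-k+1)$, in which case $F(\alpha)=\alpha$.
\end{enumerate}
In all cases $\cH$ has at least $\big((1-1/K)^{k-1}\alpha-o(1)\big)N$ such cycles.
\end{theorem}

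Condition $(a)$ holds whenever $K=k+1$. In particular, the problem is solved for $k=3$, for every $\ell$ and every $\alpha>\alpha_0$. If both $(a)$ and $(b)$ fail, we do not determine the optimal constant. Our general lower bound is then within a factor $e$ of it, and has the same limit as $F(\alpha)$ when $\alpha\to1/K$.

Both theorems are proved through a linear program. For $j\in[k]$, let $1/\lambda_j$ be the number of elements of $[k]$ congruent to $j$ modulo $s$. In an $\ell$-cycle, the $j$th vertex of an edge lies in $1/\lambda_j$ edges. A \emph{fractional packing} assigns weights $x(v_1,\dots,v_k)\ge0$ to the ordered edges of $\cH$, so that the $k!$ orderings of each edge have total weight at most $1$. The \emph{load} of a vertex $v$ is
$$\sum_{j=1}^k\lambda_j\sum_{(v_1,\dots,v_k):\,v_j=v}x(v_1,\dots,v_k).$$
A family of $D$ edge-disjoint Hamilton $\ell$-cycles gives a fractional packing with all loads equal to $D$. Above the Hamiltonicity threshold the converse holds asymptotically.

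\begin{theorem}\label{main3}
Let $\alpha>\alpha_0$, and let $\cH$ satisfy $(i)$ and $(ii)$ of Theorem \ref{main1}. If $\cH$ has a fractional packing in which all loads are $D+o(n^{k-1})$, then $\cH$ has $D-o(n^{k-1})$ edge-disjoint Hamilton $\ell$-cycles.
\end{theorem}

For $s\mid k$ this follows from \cite{JKS}; the case $s\nmid k$ is new. Taking uniform weights shows that if $\cH$ is almost vertex-regular, then almost all its edges can be packed into Hamilton $\ell$-cycles.

The main difficulty lies in solving the linear program for the worst $\cH$. By duality this becomes a problem about sums of independent random variables. Write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. For independent copies $X_1,X_2,\dots$ of a random variable $X$, put
$$S_j=X_1+\dots+X_j,\qquad M_j=M_j(X)=\E (S_j)_+/j .$$

\begin{theorem}\label{ineq}
Let $k\ge3$ and $0\le b<1/k$, and let $X$ take finitely many values. Suppose that
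\begin{enumerate}[$(i)$]
\item $X\ge-(k-1)$,
\item $\E X=1-kb$, and
\item $M_k=(1-b)M_{k-1}$.
\end{enumerate}
Then $M_{k-1}\ge(1-b)^{k-1}$.
\end{theorem}

Equality holds for the variable $Z_b$ which equals $-(k-1)$ with probability $b$ and $1$ otherwise. The passage from fractional matchings to inequalities for independent sums goes back to Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS}. For a single matching it leads to tail inequalities such as Feige's conjecture, which was proved recently (see \cite{Feige,MS}). Packings lead to expectations instead, and our proof does not use those results.

The variable $Z_b$ corresponds to a construction which generalizes the extremal graphs of \cite{CKO}.

\begin{proposition}\label{construction}
For $1/K<\alpha<1$ there are $k$-uniform hypergraphs on $n$ vertices with minimum codegree at least $\alpha n$ and at most $(F(\alpha)+o(1))N$ edge-disjoint Hamilton $\ell$-cycles. If $K=k$, their regular spanning subhypergraphs have degree at most $(F(\alpha)+o(1))\binom{n-1}{k-1}$.
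\end{proposition}

\section{Tools}

We first list the known results that we need. We then prove Theorem \ref{ineq}, its consequence for hypergraphs, and two lemmas on joining paths.

\subsection{Probabilistic tools}

We use the Chernoff bounds for sums of independent bounded variables and for hypergeometric variables. We also use the bounded differences inequality: a function of independent variables, which changes by at most $c_i$ when the $i$th one is changed, deviates from its mean by at least $t$ with probability at most $2\exp(-2t^2/\sum c_i^2)$. See \cite{JLR}.

Consider a uniformly random bijection between two finite sets. An event is \emph{canonical} if it says that the bijection extends a given partial bijection. Write $A\sim B$ if the two partial bijections have intersecting domains or intersecting ranges. The following is the lopsided local lemma \cite{ES} in the setting of Lu and Sz\'ekely \cite{LS}. The conditional bound comes from the usual proof (see \cite{HSS}).

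\begin{lemma}\label{LLL}
Let $\mathcal A$ be a family of canonical events, and let $x_A\in[0,1)$ satisfy $\Pr[A]\le x_A\prod_{B\in\mathcal A,\,B\sim A}(1-x_B)$ for all $A\in\mathcal A$. Then with positive probability no event of $\mathcal A$ occurs. Conditioned on this, any canonical event $E$ has probability at most $\Pr[E]\prod_{B\in\mathcal A,\,B\sim E}(1-x_B)^{-1}$.
\end{lemma}

The next theorem is due to Frankston, Kahn, Narayanan and Park \cite{FKNP}.

\begin{theorem}\label{spread}
There is an absolute constant $C$ with the following property. Let $P$ be a random subset of a finite set $\Omega$, always of size at most $r$, where $r\ge2$. Suppose that $\Pr[I\subseteq P]\le q^{|I|}$ for all $I\subseteq\Omega$. If each element of $\Omega$ is retained independently with probability $Cq\log r$, then with probability at least $1/2$ some possible value of $P$ is retained.
\end{theorem}

\subsection{Matchings and paths in hypergraphs}

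We need the matching theorem of Ehard, Glock and Joos \cite{EGJ}. The following is a special case of its weighted form in \cite[Section 3]{JKS}.

\begin{theorem}\label{nibble}
Fix $r$ and $C$, and let $n\to\infty$. Consider an $r$-uniform hypergraph with at most $n^C$ edges, each having a weight in $[n^{-C},1]$. Suppose that the edges through any vertex have total weight at most $1$, and those through any two vertices have total weight at most $n^{-1/2}$. Let at most $n^C$ sets of edges be given, each of weight at least $n^{1/2}$. Then some matching contains, from each of these sets, a number of edges equal to $1+o(1)$ times its weight.
\end{theorem}

An \emph{$\ell$-path} with $L$ edges is a sequence $v_1,\dots,v_{Ls+\ell}$ of distinct vertices, with edges $\{v_{is+1},\dots,v_{is+k}\}$ for $0\le i<L$. Its \emph{ends} are its first and last ordered $\ell$-tuples, and the other vertices form its \emph{interior}. A set $U$ \emph{links} $\mathbf a$ to $\mathbf b$ if it is the interior of an $\ell$-path with first end $\mathbf a$ and last end $\mathbf b$. An integer $j\ge k$ is \emph{admissible} if $s\mid j+\ell$. If the interior has admissible size, then each edge of the path meets the interior and at most one end.

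The next result is due to Montgomery and Pavez-Sign\'e \cite[Lemma 2.6]{MP}. For $\ell=0$ it asserts the existence of a perfect matching \cite{KO}.

\begin{theorem}\label{connected}
Let $\varepsilon>0$ and let $j$ be admissible and sufficiently large. In a $k$-uniform hypergraph on $j+2\ell$ vertices with minimum codegree at least $(\alpha_0+\varepsilon)j$, any two disjoint ordered $\ell$-tuples are linked by the set of the remaining vertices.
\end{theorem}

\subsection{Positive parts of independent sums}

Here we prove Theorem \ref{ineq}. From now on $h=k-1$, and all random variables called $X$ or $Y$ take finitely many values.

Let $X$ have mean $\mu>0$. Let $r=r(X)$ be the positive root of the quadratic
$$\E(X+hr)(r-X)=hr^2-(h-1)\mu r-\E X^2,$$
and define $b=b(X)$ by $\mu=r(1-kb)$. Then $\operatorname{Var}X=(r-\mu)(\mu+hr)=k^2r^2b(1-b)$. So $0\le b<1/k$, and $X$ has the same mean and variance as $rZ_b$. Also, $b(X)$ is an increasing function of $\E X^2/\mu^2$.

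Suppose that $X$ also takes a negative value. The function $z\mapsto\E[X(z-X)_+]$ is convex on $[0,\infty)$, is negative at $0$, and tends to infinity. Let $z(X)$ be its unique positive zero. It exceeds the smallest positive value of $X$. For $z=z(X)$ and $Y=\min(X,z)$ we have
\begin{equation}\label{eq:z}
\E Y^2=z\,\E Y>0 .
\end{equation}

Finally, put
$$\varphi_X(t)=\E(t+X)_+,\qquad d(X)=\E\min\{1,\varphi_X(S_h)/\mu\}.$$
Since $\varphi_X(t)-t\ge\mu$, we have
\begin{equation}\label{eq:d}
kM_k-hM_h=\E[\varphi_X(S_h)-(S_h)_+]\ge\mu\,d(X)>0 .
\end{equation}
Convexity gives $M_k\le M_h$, so $h/k<M_k/M_h\le1$. The parameter $d$ has two monotonicity properties.
\begin{enumerate}[(M1)]
\item If $Y=\min(X,z)$ has positive mean, then $d(X)\ge d(Y)$. Indeed, for $t\ge-z$, passing from $Y$ to $X$ adds $\E(X-Y)$ to both $\varphi(t)$ and the mean. For $t<-z$ we have $\varphi_Y(t)=0$. Finally, $\varphi$ is nondecreasing.
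\item If $X'$ is $X$ conditioned on an event $\{X\ge-t\}$ of probability $p$, where $t>0$, then $d(X)\ge p^hd(X')$. Indeed, $\varphi_X\ge p\varphi_{X'}$ and $\mu\le p\,\E X'$.
\end{enumerate}

We use the following known comparison inequality (see Bentkus \cite{Ben}), and include its short proof.

\begin{lemma}\label{compare}
Suppose that $Y\ge-h$ has the same mean and variance as $Z_b$. Then $\E(Y_1+\dots+Y_k)_-^2$ is at most the corresponding quantity for $Z_b$.
\end{lemma}

\begin{proof}
Fix $t$ and let $\psi(x)=(t+x)_-^2$. Let $Q$ be the quadratic that agrees with $\psi$ at $-h$ and is tangent to it at $1$. The function $(Q-\psi)'$ is convex, and vanishes at $1$ and at a point of $(-h,1)$. It follows that $Q\ge\psi$ on $[-h,\infty)$. Hence $\E\psi(Y)\le\E Q(Y)=\E Q(Z_b)=\E\psi(Z_b)$. Now replace the summands one at a time.
\end{proof}

The proof of Theorem \ref{ineq} splits according to the variance of a truncation of $X$. The next lemma handles the case of small variance.

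\begin{lemma}\label{small}
If $\E X>0$, then $d(X)\ge(1-b(X))^h$.
\end{lemma}

\begin{proof}
We use induction on the number of values of $X$. If $X\ge0$, then $d(X)=1$. Otherwise let $z=z(X)$ and $Y=\min(X,z)$. By \eqref{eq:z}, $\E XY=\E Y^2+z\E(X-Y)=z\E X$. The Cauchy--Schwarz inequality gives
$$\frac{\E Y^2}{(\E Y)^2}=\frac{z^2}{\E Y^2}\le\frac{\E X^2}{(\E X)^2},$$
so $b(Y)\le b(X)$. By (M1) it suffices to prove the lemma for $Y$. Rescale so that $r(Y)=1$, and write $b=b(Y)$, $a=1-b$ and $\mu=\E Y=1-kb$.

Suppose first that $p=\Pr[Y\ge-h]<1$, and let $Y'$ be $Y$ conditioned on this event. Then $\E(Y'+h)(1-Y')>0$, so $r(Y')<1$. Therefore
$$1-kb\le p\big(1-kb(Y')\big)-h(1-p),$$
which says that $a\le p(1-b(Y'))$. As $Y'$ has fewer values than $X$, we are done by (M2) and induction.

Now assume that $-h\le Y\le z$. Put $\rho=2a/(2a-\mu)>1$ and
$$g(t)=\E\big[T_+\big(\rho Y-(\rho-1)T\big)\big],\qquad\text{where }T=(t+Y)/k.$$
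Let $\bar Y$ be the average of $Y_1,\dots,Y_k$. By symmetry, $\E[Y_k\bar Y_+]=\E\bar Y_+^2$. Since $\E\bar Y^2$ depends only on the mean and variance of $Y$, Lemma \ref{compare} gives
$$\E g(Y_1+\dots+Y_h)=\E\bar Y_+^2=\E\bar Y^2-\E\bar Y_-^2\ge a^k .$$
So it is enough to show that $g(t)\le a\min\{1,\varphi_Y(t)/\mu\}$ for all $t$.

Let $t\ge0$. If $T<0$, then $Y\le T$, and $T(\rho Y-(\rho-1)T)>0$. So replacing $T_+$ by $T$ can only increase $g(t)$. With $u=\E T$ and $\operatorname{Var}Y=k^2ab$, we get
$$g(t)\le\rho(u\mu+kab)-(\rho-1)(u^2+ab).$$
The right-hand side is largest at $u=a$, where it equals $a$. For $t<0$ we have $g(t)\le g(0)\le a$, since for fixed $Y$ the integrand is nondecreasing in $T$ on $T\le Y/k$.

Finally, $g(t)\le\rho z\varphi_Y(t)/k$ for all $t$. By \eqref{eq:z}, $z\mu=1+k(k-2)b$. Hence $k(2a-\mu)-2z\mu=(k-2)(1-kb)\ge0$, which says that $\rho z/k\le a/\mu$.
\end{proof}

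We can now prove Theorem \ref{ineq}.

\medskip
\begin{proof}
Write $\mu=1-kb$. If $b=0$, then $M_h\ge\mu=1$. So let $b>0$. By $(iii)$, $X$ takes a negative value.

For $r>0$, put $z=z(\max(X,-hr))$ and $Y=\min(\max(X,-hr),z)$. The quantity $\E(Y+hr)(r-Y)$ is continuous in $r$ and positive for large $r$. It is negative for small $r$, because $z$, and hence $\E Y^2$, is bounded away from zero. Fix $r$ for which it vanishes, so that $r(Y)=r$. Put
$$c=b(Y),\qquad \nu=\E Y=r(1-kc),\qquad\sigma^2=\operatorname{Var}Y=k^2r^2c(1-c).$$

{\bf Case 1:} $c\le b$. Let $p=\Pr[X\ge-hr]$, and let $Y'$ be $Y$ conditioned on this event. Outside it $Y=-hr$, so $r(Y')=r$. Comparing means gives $1-c=p(1-b(Y'))$. By (M2), (M1) and Lemma \ref{small},
$$d(X)\ge p^hd(Y')\ge(1-c)^h\ge(1-b)^h .$$
By $(iii)$, the left-hand side of \eqref{eq:d} is $\mu M_h$. Hence $M_h\ge d(X)$, and we are done.

\medskip
{\bf Case 2:} $c>b$. Put $\sigma_0^2=k^2b(1-b)$, $\theta=\sigma_0^2/(\sigma_0^2+\mu^2)$ and
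$$\Gamma(X)=\theta\,\E(S_h)_--\E(S_k)_-=\big(\theta h-k(1-b)\big)M_h+(k-\theta h)\mu .$$
The same identity holds for $Z_b$, and the coefficient of $M_h$ is negative. It therefore suffices to prove that $\Gamma(X)\le\Gamma(Z_b)$.

We bound $\Gamma(X)$ by tilting $Y$ to have mean zero. By \eqref{eq:z}, $z-\nu=\sigma^2/\nu$. Thus the variables
$$q_i=1-\frac{\nu(Y_i-\nu)}{\sigma^2}=\frac{z-Y_i}{z-\nu}\qquad(i\in[k])$$
are nonnegative, and $\E q_i=1$, $\E q_iY_i=0$. Let $\bar q$ be their average. Write $S=S_k$ and $e_i=(X_i+hr)_-$. If $q_i>0$, then $Y_i=X_i+e_i$. Jensen's inequality in the $i$th coordinate gives $\E(S-X_i)_-\le\E[q_i(S+e_i)_-]$, and so
\begin{equation}\label{eq:jensen}
\Gamma(X)\le\E\Big[\frac\theta k\sum_iq_i(S+e_i)_--S_-\Big].
\end{equation}
Choose $u_i\in[0,\min(e_i,S_-)]$ with $\sum u_i=\min(\sum e_i,S_-)$, and let $R=(S+\sum e_i)_-$. Then
$$S_-=R+\sum_ju_j,\qquad (S+e_i)_-\le R+\sum_{j\ne i}u_j,\qquad R\le\Big(\sum_iY_i\Big)_-.$$
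Substituting into \eqref{eq:jensen}, we obtain $\Gamma(X)\le\Gamma_1+\Gamma_2$, where
$$\Gamma_1=\E\Big[(\theta\bar q-1)_+\Big(\sum_iY_i\Big)_-\Big],\qquad
\Gamma_2=k\,\E e_k\cdot\E\Big(\frac\theta k\sum_{i\le h}q_i-1\Big)_+ .$$

Before estimating these terms we compute $\Gamma(Z_b)$. Let $S^*$ be the sum of $k$ independent copies of $Z_b$, and set
$$G=\frac{\theta}{k\sigma_0^2}\,\E(S^*)_-^2 .$$
For $Z_b$ use the tilt $q=1-\mu(Z_b-\mu)/\sigma_0^2$. Jensen's inequality is then an equality, because a sum $t$ of $h$ copies of $Z_b$ is either $h$ or at most $-1$, so that $(t+x)_-$ is affine in $x\in[-h,1]$. Moreover, $\theta\bar q-1=-\theta\mu S^*/(k\sigma_0^2)$ for this tilt. Hence
$$\Gamma(Z_b)=G\mu .$$
We have $S^*=k(1-J)$ with $J\sim\mathrm{Bin}(k,b)$. Since $(J-1)_+^2\ge\binom J2$, this gives
\begin{equation}\label{eq:G}
G\ge\theta hb/2 .
\end{equation}

To estimate $\Gamma_1$, let $Y^\circ=\mu+\sigma_0(Y-\nu)/\sigma$. This variable has the mean and variance of $Z_b$. As $c>b$,
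$$Y^\circ\ge\mu-\sigma_0\sqrt{(1-c)/c}\ge\mu-\sigma_0\sqrt{(1-b)/b}=-h .$$
Put $U=k\mu-\sum Y_i^\circ$ and $\tau=\nu\sigma_0/(\mu\sigma)$. Direct substitution gives
$$\Big(\sum_iY_i\Big)_-=\frac{\sigma}{\sigma_0}(U-k\mu\tau)_+,\qquad
\theta\bar q-1=\frac{\theta\nu}{k\sigma\sigma_0}(U-k\mu/\tau).$$
Since $\tau+1/\tau\ge2$, we have $(U-k\mu\tau)_+(U-k\mu/\tau)_+\le(U-k\mu)_+^2=(\sum Y_i^\circ)_-^2$. Lemma \ref{compare} now gives $\Gamma_1\le G\nu$.

If $r\ge1$, then $(i)$ implies that $e_k=0$ and $Y\le X$. Thus $\Gamma(X)\le G\nu\le G\mu$, as required.

Let $r<1$. Then $\Gamma_1\le G\nu\le rG\mu$. Since $\E(r-Y)^2=k^2r^2c$, we have $\Pr[Y=-hr]\le c$, so $(i)$ gives $\E e_k\le h(1-r)c$. Put $t=1-\theta h/k$. Using $(x-t)_+\le x^2/(4t)$ and $\operatorname{Var}q_i=\nu^2/\sigma^2$, we get
$$\Gamma_2\le\frac{(1-r)h^2\theta^2}{4kt}\cdot\frac{c\nu^2}{\sigma^2}.$$
Here
$$\frac{c\nu^2}{\sigma^2}=\frac{(1-kc)^2}{k^2(1-c)}\le\frac{\mu^2}{k^2(1-b)}=\frac{b(1-\theta)}\theta,
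\qquad\frac{1-\theta}t=\frac{\mu^2}{\mu^2+kb(1-b)}\le\mu .$$
With \eqref{eq:G}, this yields $\Gamma_2\le(1-r)\mu\theta h^2b/(4k)\le(1-r)G\mu$. Hence $\Gamma(X)\le G\mu$ in this case as well.
\end{proof}

\subsection{Vertex weightings of dense hypergraphs}\label{subsec:weights}

Let $V$ be a set of size $n$. Let $\cE\subseteq V^k$ be invariant under permutations of the coordinates, and suppose that every element of $V^h$ extends to at least $\alpha n$ elements of $\cE$. Fix $y:V\to\mathbb R$. Choose $v_1,\dots,v_k\in V$ uniformly and independently, and put $X_i=y(v_i)$. Let $X$ have their common distribution, let $\bar X$ be their average, and let $\one_\cE$ indicate that $(v_1,\dots,v_k)\in\cE$. We generate $v_i$ from a uniform variable $U_i\in(0,1)$ in such a way that $X_i$ is a nondecreasing function of $U_i$.

\begin{lemma}\label{key}
If $\E X>0$, then there are $r>0$ and $0\le b<1/k$ such that
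\begin{enumerate}[$(a)$]
\item $\E X\le r(1-kb)$,
\item $\E X_-\ge hrb$, and
\item if $b\le\alpha$, then $\E[\one_\cE\bar X_+]\ge r(1-b)^h(\alpha-b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le u<1$, let $X^u$ be $X_1$ conditioned on $U_1>u$. Define $b_u\in[0,1/k)$ and $r_u>0$ by
$$M_k(X^u)=(1-b_u)M_h(X^u),\qquad\E X^u=r_u(1-kb_u).$$
Both are continuous in $u$. Take the least $u$ with $X^u\ge-hr_u$. It exists because $u=\Pr[X<0]$ qualifies and the minimum value of $X^u$ is right-continuous in $u$. By minimality and continuity, $X_1\le-hr_u$ whenever $U_1<u$. Set
$$r=r_u,\qquad 1-b=(1-u)(1-b_u).$$
Then $\E X\le(1-u)r(1-kb_u)-uhr=r(1-kb)$. This proves $(a)$, and shows that $b<1/k$.

For the rest of the proof, write $Y=X^u$, and let $S_j$ and $M_j$ refer to $Y$. Let $\Phi(x)=\E(S_h+x)_+$ and $\Delta=\E\Phi(Y_+)-\Phi(0)$. Then
$$\Delta=\frac1k\,\E\sum_{i=1}^k\min\{(Y_i)_+,(S_k)_+\}\ge M_k .$$
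Since $\Phi$ is convex, $\Phi(0)-\E\Phi(-Y_-)\le\Delta\,\E Y_-/\E Y_+$. Therefore
$$\frac{\E Y}{r}M_h=kM_k-hM_h=\E\Phi(Y)-\Phi(0)\ge\frac{\E Y}{\E Y_+}M_k .$$
So $\E Y_+\ge r(1-b_u)$, and hence $\E Y_-\ge hrb_u$. It follows that $\E X_-\ge uhr+(1-u)hrb_u=hrb$, which is $(b)$.

For $(c)$, we count only outcomes in which all $U_i>u$. Without the factor $\one_\cE$ they contribute $(1-u)^kM_k$. By convexity, $\bar X_+$ is at most the mean of the positive parts of the $k$ averages obtained by omitting one coordinate. Given the other coordinates, the omitted one produces a tuple outside $\cE$ with probability at most $1-\alpha$. Thus
$$\E[\one_\cE\bar X_+]\ge(1-u)^kM_k-(1-\alpha)(1-u)^hM_h=(1-u)^hM_h(\alpha-b).$$
Theorem \ref{ineq}, applied to $Y/r$, gives $M_h\ge r(1-b_u)^h$, and $(c)$ follows.
\end{proof}

\subsection{Linking paths at random}

We shall join paths by applying Theorem \ref{connected} in many random blocks of constant size. This idea, and its combination with Theorem \ref{spread}, come from Kelly, M\"uyesser and Pokrovskiy \cite{KMP} and from Joos, Lang and Sanhueza-Matamala \cite{JLS}. We need a version with prescribed ends.

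Let $\mathcal G$ be a $k$-uniform hypergraph and let $W\subseteq V(\mathcal G)$. Call $(\mathcal G,W)$ \emph{$m$-rich} if the following holds for all disjoint ordered $\ell$-tuples $\mathbf a,\mathbf b$ in $V(\mathcal G)$, all $v\in W$ outside them, and all admissible $j\in[m,3m]$. A uniformly random $j$-set $U$ with $v\in U\subseteq W\setminus(\mathbf a\cup\mathbf b)$ links $\mathbf a$ to $\mathbf b$ with probability at least $1-m^{-2}$.

\begin{lemma}\label{link}
Let $m$ be admissible and sufficiently large. Suppose that
\begin{enumerate}[$(i)$]
\item $(\mathcal G,W)$ is $m$-rich, and $w=|W|$,
\item $\mathbf a_1,\mathbf b_1,\dots,\mathbf a_t,\mathbf b_t$ are disjoint ordered $\ell$-tuples outside $W$, and
\item $1\le t\le w/(4m)$ and $s\mid w+t\ell$.
\end{enumerate}
Then there are random $\ell$-paths from $\mathbf a_i$ to $\mathbf b_i$, $i\in[t]$, of fixed lengths, whose interiors partition $W$, such that for every $j$, any $j$ given vertices occupy $j$ given interior positions with probability at most $(9m/w)^j$.
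\end{lemma}

\begin{proof}
The interior of each of the first $t-1$ paths will be one \emph{block} of $m$ positions. The interior of the last path will be a sequence of blocks, separated by \emph{junctions} of $\ell$ positions. By $(iii)$, we can take all blocks to have size $m$, except for one of admissible size in $[m,3m]$. An \emph{extended block} is a block together with its adjacent junctions. It has at most $4m$ positions, and each position lies in at most two extended blocks.

Assign $W$ to the positions by a uniformly random bijection. An assignment to an extended block is \emph{bad} if the vertices of the block do not link the two adjacent $\ell$-tuples. By $(i)$, an extended block is bad with probability at most $m^{-2}$, even given the vertex in any one of its positions. So the bad canonical events involving a given position, or a given vertex, have total probability at most $2m^{-2}$.

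Take $x_A=2\Pr[A]$. For a canonical event $E$ with $j$ positions, $\prod_{B\sim E}(1-x_B)\ge(1-4m^{-2})^{2j}$, which is at least $1/2$ if $j\le4m$. So Lemma \ref{LLL} applies. Conditioned on there being no bad assignment, $E$ has probability at most $(1-4m^{-2})^{-2j}(e/w)^j\le(3/w)^j$. Finally, reorder each block to form a path. This costs a factor of at most $3m$ for each of the $j$ vertices.
\end{proof}

Call $v$ a \emph{neighbor} of an $h$-set $Z$ if $Z\cup\{v\}$ is an edge. The hypergeometric Chernoff bound and a union bound give the following fact, for $j$ large in terms of $\varepsilon$.
\begin{itemize}
\item[$(*)$] Suppose that every $h$-set in $\mathcal G$ has at least $(\alpha_0+\varepsilon)|W|$ neighbors in $W$. Let $U$ be a random $j$-set as in the definition of richness. Then, with probability at least $1-j^{-4}$, every $h$-subset of $\mathbf a\cup\mathbf b\cup U$ has at least $(\alpha_0+\varepsilon/2)j$ neighbors in $U$.
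\end{itemize}
We write $\mathcal G_\eta$ for the random subhypergraph that keeps each edge independently with probability $\eta$.

\begin{lemma}\label{robust}
Let $\varepsilon,\eta>0$, and let $j$ be admissible and sufficiently large. Suppose that $V(\mathcal G)$ is the disjoint union of ordered $\ell$-tuples $\mathbf a,\mathbf b$ and a $j$-set $U$, and that every $h$-set has at least $(\alpha_0+\varepsilon)j$ neighbors in $U$. Then $U$ links $\mathbf a$ to $\mathbf b$ in $\mathcal G_\eta$ with probability at least $1-j^{-4}$.
\end{lemma}

\begin{proof}
By $(*)$ and Theorem \ref{connected}, $(\mathcal G,U)$ is $m_0$-rich for some large admissible $m_0=m_0(k,\varepsilon)$. Let $P$ be the random path given by Lemma \ref{link} with $t=1$. Any $i$ edges of an $\ell$-path include at least $i/(2k)$ pairwise disjoint ones. An edge inside $U$ can be placed on the path in $O(j)$ ways, each prescribing $k$ interior positions. An edge meeting an end can be placed in $O(1)$ ways, each prescribing at least one. So any $i$ given edges lie in $P$ with probability at most $(C/j)^{i/(2k)}$, where $C=C(k,\varepsilon)$.

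By Theorem \ref{spread}, there is $p=O(j^{-1/(2k)}\log j)$ such that $U$ links $\mathbf a$ to $\mathbf b$ in $\mathcal G_p$ with probability at least $1/2$. We can couple $\mathcal G_\eta$ to contain $\lfloor\eta/p\rfloor$ independent copies of $\mathcal G_p$. The failure probability is thus at most $2^{-\lfloor\eta/p\rfloor}\le j^{-4}$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main3}}

We follow the general plan of \cite{JKS}: reserve some edges, cover most vertices of each future cycle by paths, and complete the cycles one at a time at random.

\medskip
\begin{proof}
Choose constants
$$1/L\ll\xi\ll1/m\ll\eta\ll\alpha-\alpha_0,\,1/k,$$
with $m$ admissible, and write $V=V(\cH)$. Since $\eta$ is arbitrarily small, we may assume that $D\ge\eta n^{k-1}$, and it suffices to find $(1-2\eta)D$ cycles. In $O(\cdot)$ terms that display $L$ or $\xi$, the implicit constant depends only on $k$.

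\medskip
{\bf Step 1: reserving edges.} Let $\cR=\cH_\eta$ and $\cH'=\cH\setminus\cR$. Fix disjoint ordered $\ell$-tuples $\mathbf a,\mathbf b$, a vertex $v$ outside them, and an admissible $j\in[m,3m]$. Call a $j$-set $U$ with $v\in U\subseteq V\setminus(\mathbf a\cup\mathbf b)$ \emph{faulty} unless it links $\mathbf a$ to $\mathbf b$ in $\cR$ without using an edge inside $\mathbf a\cup\mathbf b\cup\{v\}$.

Ignoring such edges removes at most one neighbor in $U$ from each $h$-set. So by $(*)$ and Lemma \ref{robust}, the expected proportion of faulty sets is at most $2m^{-4}$. There are $O(n^i)$ edges with exactly $i\ge1$ vertices outside $\mathbf a\cup\mathbf b\cup\{v\}$, and each affects this proportion by $O(n^{-i})$. By the bounded differences inequality and the Chernoff bounds, we can fix $\cR$ so that:
\begin{itemize}
\item for all $\mathbf a,\mathbf b,v,j$, the proportion of faulty sets is at most $3m^{-4}$;
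\item $\delta_{k-1}(\cH')\ge\alpha n/2$;
\item the restriction $x$ of the fractional packing to $\cH'$ has all loads $(1+o(1))D'$, where $D'=(1-\eta)D$.
\end{itemize}

{\bf Step 2: weighting paths.} Put $\zeta=n^{-1/4}$. On the ordered edges of $\cH'$, replace $x$ by $(1-\zeta)x+\zeta/k!$. Then average $x$ over the permutations of the $k$ positions that preserve $(\lambda_j)$. The loads are still $(1+o(1))D'$.

Since $\lambda_j=\lambda_{j+s}$, the averaging has two consequences. First, the load of $v$ is the total weight of the ordered edges having $v$ among their first $s$ vertices. Second, the ordered edges beginning with an ordered $\ell$-tuple $\mathbf a$ have the same total weight $x(\mathbf a)$ as those ending with it. By the codegree condition, $x(\mathbf a)=\Omega(\zeta n^s)$.

A \emph{walk} is a sequence $\mathbf e_1,\dots,\mathbf e_L$ of ordered edges of $\cH'$ in which the last $\ell$-tuple $\mathbf a_i$ of $\mathbf e_i$ is the first $\ell$-tuple of $\mathbf e_{i+1}$. Give it the weight
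$$\frac1L\cdot\frac{x(\mathbf e_1)\cdots x(\mathbf e_L)}{x(\mathbf a_1)\cdots x(\mathbf a_{L-1})}.$$
For each $i$, the walks with $\mathbf e_i=\mathbf e$ have total weight $x(\mathbf e)/L$. They are generated from $\mathbf e$ by a Markov chain in each direction. Each step adds $s$ vertices, and these include a given vertex with probability $O(n^{s-1}/(\zeta n^s))=O(n^{-3/4})$. So all but an $O(n^{-3/4})$ proportion of this weight is carried by $\ell$-paths.

Discard the other walks, and let $\omega$ be the resulting weighting of paths. For a suitable integer $T=(1+O(1/L))D'$, the preceding observations give the following.
\begin{enumerate}[(W1)]
\item The paths through an edge have weight at most $1$. Those through a vertex have weight between $(1-O(1/L))T$ and $(1-1/L)T$.
\item The paths through two given edges have weight $O(n^{-3/4})$. Those through two given vertices have weight $O(n^{-3/4}T)$.
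\item For $1\le j\le\ell$, the paths with a given $j$-set inside an end have weight at most $2n^{k-j}/L$.
\end{enumerate}
In (W1), the first $Ls$ positions of the walks contribute exactly the load of the vertex, and the last $\ell$ positions contribute $O(D'/L)$. Note that $(1-2\eta)D\le T\le n^{k-1}$.

\medskip
{\bf Step 3: choosing paths.} Let $A_1,\dots,A_T$ be independent random sets, each containing each vertex independently with probability $\xi$. Define an auxiliary hypergraph on $E(\cH')\cup\{(i,v):v\notin A_i\}$. For each $i$ and each path $P$ avoiding $A_i$, it has the edge
$$E(P)\cup\big(\{i\}\times V(P)\big),\qquad\text{of weight }\ \frac{\omega(P)}{T(1-\xi)^{Ls+\ell-1}}.$$
We add a private vertex to each such edge to make these edges distinct.

The weighted degree of an element of $E(\cH')$ is a sum of $T$ independent terms of size $O(1/T)$, with mean at most $1-\xi$. Given $v\notin A_i$, the weighted degree of $(i,v)$ has mean between $1-O(1/L)$ and $1-1/L$. By (W2), each other vertex affects it by $O(n^{-3/4})$. So with high probability all weighted degrees are at most $1$, and those of the vertices $(i,v)$ are $1-O(1/L)$. Likewise, the auxiliary edges coming from the paths in (W3) have weight at most $3n^{k-j}/L$. All pairs have weight $O(n^{-3/4})$.

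With high probability we also have the following. Every $A_i$ has size $(1+o(1))\xi n$. Every vertex lies in $(1+o(1))\xi T$ of the sets $A_i$, and every $k$-set lies in at most $2\xi^kT$ of them. For all $i,\mathbf a,\mathbf b,v,j$, the proportion of faulty sets among those with $U\setminus\{v\}\subseteq A_i$ is at most $4m^{-4}$. The last statement follows from the bounded differences inequality. Fix sets $A_i$ with all these properties.

Apply Theorem \ref{nibble} to three kinds of sets of auxiliary edges: those with a given index $i$, those whose path contains a given vertex, and those whose path has a given set inside an end. Sets of the last kind are enlarged, if necessary, to have weight between $n^{1/2}$ and $n^{1/2}+1$. We obtain families $\mathcal P_1,\dots,\mathcal P_T$ of paths, all edge-disjoint, where $\mathcal P_i$ consists of vertex-disjoint paths avoiding $A_i$. Let $B_i$ be the set of vertices outside $A_i$ not covered by $\mathcal P_i$. Then:
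\begin{enumerate}[(P1)]
\item $|B_i|=O(n/L)$ for every $i$;
\item every vertex lies in $O(T/L)$ of the sets $B_i$;
\item for $1\le j\le\ell$, every $j$-set lies inside an end of $O(n^{k-j}/L)$ of the paths.
\end{enumerate}

{\bf Step 4: completing the cycles.} Put $W_i=A_i\cup B_i$. For $i=1,\dots,T$ in turn, we extend $\mathcal P_i$ to a Hamilton $\ell$-cycle using edges of $\cR$. Let $\mathcal U$ be the set of edges of $\cR$ used so far. We stop if the following condition fails.
\begin{itemize}
\item[$(\dagger)$] For every $i'\in[T]$, every $h$-set has at most $\sqrt\xi\,|W_{i'}|$ neighbors in $W_{i'}$ with respect to $\mathcal U$.
\end{itemize}

While $(\dagger)$ holds, $(\cR\setminus\mathcal U,W_i)$ is $m$-rich. Indeed, let $U$ be a random set as in the definition. The set $U\setminus\{v\}$ meets $B_i$ with probability $O(m/(\xi L))$. If it does not, then $U$ is faulty with probability at most $4m^{-4}$. Some edge of $\mathcal U$ inside $\mathbf a\cup\mathbf b\cup U$ meets $U\setminus\{v\}$ with probability $O(m^k\sqrt\xi)$. These bounds sum to less than $m^{-2}$.

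The number $t$ of paths in $\mathcal P_i$ satisfies $1\le t\le n/L\le|W_i|/(4m)$, and $|W_i|+t\ell=n-tLs$ is divisible by $s$. Order the paths cyclically, and use Lemma \ref{link} to join the last end of each to the first end of the next. The result is a Hamilton $\ell$-cycle.

It remains to show that $(\dagger)$ is unlikely to fail. Whatever the history, an edge $e\in\cR$ is used in round $i$ with probability at most
$$p_i(e)=\begin{cases}C(\xi n)^{1-k}&\text{if }e\subseteq W_i,\\
C(\xi n)^{j-k}&\text{if $e\setminus W_i$ is a $j$-subset of an end in $\mathcal P_i$, $j\ge1$},\\
0&\text{otherwise,}\end{cases}$$
where $C=C(k,m)$. By (P2), the first case occurs for at most $2\xi^kT+O(T/L)$ indices. By (P3), the second occurs for $O(n^{k-j}/L)$ indices. Hence $\sum_ip_i(e)\le3C\xi$.

Fix an $h$-set and an index $i'$. The count in $(\dagger)$ grows in round $i$ by some $\Delta_i\in[0,k]$, and the conditional expectations of the $\Delta_i$ sum to at most $3C\xi|W_{i'}|$. Since $\exp(\Delta_i/k)\le1+2\Delta_i/k$, Markov's inequality shows that the count ever exceeds $\sqrt\xi\,|W_{i'}|$ with probability at most
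$$\exp\big(-(\sqrt\xi-6C\xi)|W_{i'}|/k\big)=e^{-\Omega(n)}.$$
By a union bound, with high probability all $T$ rounds are completed.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{proof}
Optimality follows from Proposition \ref{construction}, so we prove the lower bounds. For $\mathbf x\in\mathbb R^k$, let $\bar x$ be the average of its coordinates, and let
$$\Lambda(\mathbf x)=\max_{\pi}\sum_{j=1}^k\frac{\lambda_j}s\,x_{\pi(j)},$$
where $\pi$ ranges over the permutations of $[k]$. The numbers $\lambda_j/s$ sum to $1$, and each equals $1/K$ or $1/K'$. Giving the largest weights to the largest coordinates, we see that
\begin{equation}\label{eq:box}
\Lambda(\mathbf x)=\max\Big\{\sum_jw_jx_j:\ \frac1K\le w_j\le\frac1{K'},\ \sum_jw_j=1\Big\}\ge\bar x .
\end{equation}
Let $V=V(\cH)$. Let $\cE\subseteq V^k$ consist of the ordered edges of $\cH$ and of all tuples with a repeated vertex. We use the notation of Subsection \ref{subsec:weights}, and write $\Lambda$ for $\Lambda(X_1,\dots,X_k)$.

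\begin{claim}\label{dual}
Let $\beta>0$. Suppose that
\begin{equation}\label{eq:dual}
\E[\one_\cE\Lambda_+]\ge\beta\,\E X
\end{equation}
for every $y:V\to\mathbb R$ with $\E X>0$. Then $\cH$ has $(\beta-o(1))N$ edge-disjoint Hamilton $\ell$-cycles.
\end{claim}

\begin{proof}
For each $(v_1,\dots,v_k)\in\cE$, take the convex hull in $\mathbb R^V$ of $0$ and the vectors $\frac1{k!}\sum_j\lambda_j\one_{v_{\pi(j)}}$. Let $\mathcal C$ be the Minkowski sum of these polytopes. Inequality \eqref{eq:dual} is trivial when $\E X\le0$. So for every $y$,
$$\max_{\mathbf c\in\mathcal C}\langle\mathbf c,y\rangle=\frac{sn^k}{k!}\,\E[\one_\cE\Lambda_+]\ge\frac{\beta sn^{k-1}}{k!}\sum_{v}y(v).$$
By the separation theorem, $\mathcal C$ contains the vector with all coordinates equal to $\beta sn^{k-1}/k!$. Removing the contributions of tuples with a repeated vertex changes each coordinate by $O(n^{k-2})$. What remains is the load vector of a fractional packing of $\cH$. Its loads are $(\beta+o(1))N$, so Theorem \ref{main3} applies.
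\end{proof}

We verify \eqref{eq:dual} in three cases. Theorem \ref{main1} follows from Case I if $s\mid k$, since then $K=K'=k$. It follows from Case II if $s\nmid k$, since then $K\ge k+1$. The three cases together give Theorem \ref{main2}.

\medskip
{\bf Case I:} $(K-1)(K'-1)\le h^2$ and $\beta=F(\alpha)$. Put $\gamma=h/(K-1)\le1$, and write $x'=x_+-\gamma x_-$. We first show that
\begin{equation}\label{eq:discount}
\Lambda(\mathbf x)_+\ge\Big(\frac1k\sum_ix_i'\Big)_+ .
\end{equation}
This is clear if the number $j$ of negative coordinates is $0$ or $k$. Otherwise, give weight $w=1/(k-j+\gamma j)$ to each nonnegative coordinate and weight $\gamma w$ to each negative one. These weights are allowed in \eqref{eq:box}, since
$$w\le\frac1{1+\gamma h}\le\frac1{K'},\qquad\gamma w\ge\frac\gamma{h+\gamma}=\frac1K .$$
So $\Lambda(\mathbf x)\ge w\sum x_i'$. As $w\ge1/k$, this proves \eqref{eq:discount}.

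Apply Lemma \ref{key} to $X'=X_+-\gamma X_-$, which has positive mean. By parts $(a)$ and $(b)$,
$$0<\E X=\E X'-\frac{K-k}h\,\E X'_-\le r(1-kb)-(K-k)rb=r(1-Kb).$$
Hence $b<1/K<\alpha$. By \eqref{eq:discount} and part $(c)$,
$$\E[\one_\cE\Lambda_+]\ge r(1-b)^h(\alpha-b)\ge F(\alpha)\,r(1-Kb)\ge F(\alpha)\,\E X .$$

{\bf Case II:} $s\nmid k$, $\alpha\ge1/(K-h)$ and $\beta=\alpha$. Here $F(\alpha)=\alpha$, because $(1-b)^h(1-b/\alpha)\ge1-hb-b/\alpha\ge1-Kb$ for $0\le b<1/K$.

Let $\bar x_i=\bar x-(x_i-\bar x)/h$ be the average of the coordinates other than $x_i$. Put $g^\pm=\frac1k\sum_i(\bar x_i)_\pm$, so that $g^+-g^-=\bar x$. We claim that
\begin{equation}\label{eq:point}
\Delta:=\Lambda(\mathbf x)_+-\bar x\ge(1-\alpha)g^- .
\end{equation}
Let $I=\{i:\bar x_i<0\}$ and $j=|I|$. If $j=0$ then $g^-=0$, and if $j=k$ then $g^-=-\bar x$. In both cases \eqref{eq:point} is clear.

Let $1\le j\le h$. The set $I$ indexes the $j$ largest coordinates, so $Q=\sum_{i\in I}(x_i-\bar x)\ge0$. We have $g^-=Q/(kh)-j\bar x/k$. Put
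$$\kappa=\min\Big\{\frac{K-k}{hK},\ \frac1{h(k-j)}\Big\}.$$
The weights $w_i=1/k+\kappa(\one_{i\in I}-j/k)$ sum to $1$ and lie in $[1/K,1/h]$. Since $K'\le h$, \eqref{eq:box} gives $\Delta\ge\kappa Q$. Also $\Delta\ge-\bar x$. Therefore
$$g^-\le\Big(\frac1{kh\kappa}+\frac jk\Big)\Delta\le\frac{K-h}{K-k}\,\Delta,$$
as one checks for each of the two possible values of $\kappa$. This proves \eqref{eq:point}.

By \eqref{eq:point}, $\Lambda_+\ge g^+-\alpha g^-$. The codegree condition gives $\E[\one_\cE g^+]\ge\alpha\E g^+$. Hence
$$\E[\one_\cE\Lambda_+]\ge\alpha\E g^+-\alpha\E g^-=\alpha\,\E X .$$

{\bf Case III:} $s\nmid k$ and $\beta=(1-1/K)^h\alpha$. Given $U_1,\dots,U_h$, the function $\Lambda_+$ is nondecreasing in $U_k$, and $\one_\cE=1$ with probability at least $\alpha>1/K$. So
$$\E[\one_\cE\Lambda_+]\ge\alpha\,\E[\Lambda_+\mid U_k<1/K].$$
By \eqref{eq:box}, $\Lambda\ge X_k/K+(1-1/K)(X_1+\dots+X_h)/h$. Conditioned on $U_k<1/K$ and $U_1,\dots,U_h>1/K$, the right-hand side has mean $\E X$. The latter event has probability $(1-1/K)^h$, and \eqref{eq:dual} follows.
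\end{proof}

\subsection{Proof of Proposition \ref{construction}}

\begin{proof}
Let $b$ attain the minimum defining $F(\alpha)$, and let $B$ be a set of $\lfloor bn\rfloor$ vertices. Take all $k$-sets meeting $B$ as edges. Take each $k$-set avoiding $B$ independently with probability $\frac{\alpha-b}{1-b}+n^{-1/3}$. With high probability the minimum codegree is at least $\alpha n$, and the number of edges avoiding $B$ is
$$\big((1-b)^{k-1}(\alpha-b)+o(1)\big)\binom nk .$$
A Hamilton $\ell$-cycle has $n/s$ edges and maximum degree $K/s$, so at least $(1-Kb)n/s$ of its edges avoid $B$. This gives the first bound. Similarly, at least $(1-kb)dn/k$ edges of a $d$-regular spanning subhypergraph avoid $B$, which gives the second.
\end{proof}

\section{Concluding remarks and open problems}

Our results leave the optimal constant undetermined only when $(K-1)(K'-1)>(k-1)^2$ and $1/K<\alpha<1/(K-k+1)$. The first such case is $k=4$, $\ell=1$ and $1/6<\alpha<1/3$. We conjecture that the answer is $F(\alpha)$ there too. By Claim \ref{dual}, it would be enough to prove \eqref{eq:dual} with $\beta=F(\alpha)$.

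As in the graph case, we have measured packings in terms of $n$ and the minimum codegree alone. The bound in \cite{FKS} is stated as a proportion of $|E(\cH)|$. Theorem \ref{main1} shows that a proportion $F(\alpha)-o(1)$ of the edges can always be packed, but we do not claim that this proportion is optimal. Theorem \ref{main3} reduces that variant to a question about fractional packings.

Finally, for graphs the guaranteed number of Hamilton cycles is known exactly for large $n$, even at minimum degree $n/2$ \cite{CKLOT}. It would be interesting to remove the error term from Theorem \ref{main1}, and to understand codegrees $(\alpha_0+o(1))n$, where parity obstructions may also play a role.

\begin{thebibliography}{99}
\small

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012).

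\bibitem{Ben} V. Bentkus, On Hoeffding's inequalities, \emph{Ann. Probab.} 32 (2004).

\bibitem{CGL} Y. Cheng, S. Glock and A. Lane, On the factorization of Dirac hypergraphs, arXiv:2611.27781.

\bibitem{CKO} D. Christofides, D. K\"uhn and D. Osthus, Edge-disjoint Hamilton cycles in graphs, \emph{J. Combin. Theory Ser. B} 102 (2012).

\bibitem{CKLOT} B. Csaba, D. K\"uhn, A. Lo, D. Osthus and A. Treglown, Proof of the 1-factorization and Hamilton decomposition conjectures, \emph{Mem. Amer. Math. Soc.} 244 (2016).

\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} 2 (1952).

\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} 29 (2020).

\bibitem{ES} P. Erd\H{o}s and J. Spencer, Lopsided Lov\'asz local lemma and Latin transversals, \emph{Discrete Appl. Math.} 30 (1991).

\bibitem{FHM} A. Ferber, L. Hardiman and A. Mond, Counting Hamilton cycles in Dirac hypergraphs, \emph{Combinatorica} 43 (2023).

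\bibitem{FKS} A. Ferber, M. Krivelevich and B. Sudakov, Counting and packing Hamilton $\ell$-cycles in dense hypergraphs, \emph{J. Comb.} 7 (2016); arXiv:1406.3091.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021).

\bibitem{Feige} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.

\bibitem{HSS} B. Haeupler, B. Saha and A. Srinivasan, New constructive aspects of the Lov\'asz local lemma, \emph{J. ACM} 58 (2011).

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JKS} F. Joos, M. K\"uhn and B. Sch\"ulke, Decomposing hypergraphs into cycle factors, arXiv:2104.06333.

\bibitem{JLS} F. Joos, R. Lang and N. Sanhueza-Matamala, Robust Hamiltonicity, arXiv:2312.15262.

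\bibitem{JX} F. Joos and X. Xie, Counting tight Hamilton cycles in Dirac hypergraphs, arXiv:2604.14978.

\bibitem{KMP} T. Kelly, A. M\"uyesser and A. Pokrovskiy, Optimal spread for spanning subgraphs of Dirac hypergraphs, arXiv:2308.08535.

\bibitem{KLO} D. K\"uhn, J. Lapinskas and D. Osthus, Optimal packings of Hamilton cycles in graphs of high minimum degree, \emph{Combin. Probab. Comput.} 22 (2013).

\bibitem{KMO} D. K\"uhn, R. Mycroft and D. Osthus, Hamilton $\ell$-cycles in uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 117 (2010).

\bibitem{KO} D. K\"uhn and D. Osthus, Matchings in hypergraphs of large minimum degree, \emph{J. Graph Theory} 51 (2006).

\bibitem{LS} L. Lu and L. Sz\'ekely, Using Lov\'asz local lemma in the space of random injections, \emph{Electron. J. Combin.} 14 (2007), R63.

\bibitem{MS} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

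\bibitem{MP} R. Montgomery and M. Pavez-Sign\'e, Counting spanning subgraphs in dense hypergraphs, arXiv:2308.07195.

\bibitem{NW} C. St. J. A. Nash-Williams, Edge-disjoint Hamiltonian circuits in graphs with vertices of large valency, in \emph{Studies in Pure Mathematics}, Academic Press, 1971.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, An approximate Dirac-type theorem for $k$-uniform hypergraphs, \emph{Combinatorica} 28 (2008).

\end{thebibliography}

\end{document}
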